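\documentclass[twocolumn,amsmath,amssymb,prd]{revtex4}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\cF{{\cal F}}
\def\cM{{\cal M}}
\def\bF{{\bf F}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\tr{{\rm tr}\,}

\begin{document}

\title{Nonminimal couplings of Maxwell's field to torsion:
Exact light cone structure and the limits set by causality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the couplings of the electromagnetic field $F$ to a background torsion $T$ by their effect on light. There are exactly 26 independent Lagrangians of the type $F^2T^2$, and 14 of them conserve parity. For every combination we decide whether the exact Fresnel surface is one light cone, two light cones, or an irreducible quartic. Then we allow an arbitrary smooth dependence on $T$ and require that weak torsion never make light {\it superluminal}. We find: (i) Apart from a dilaton and an axion, only a positive semidefinite $2\times2$ matrix of quadratic couplings survives. The analogous statement holds with nonmetricity. (ii) If this matrix vanishes, the quartic coupling is, with the same proviso, a {\it sum of squares\/} of Lagrangians of the type $FT^2$. (iii) Birefringence cannot start before the order $T^4$, and purely tensorial torsion cannot change the speed of light before the order $T^6$. Both orders are attained. A Bianchi~I cosmos serves as an example.
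\end{abstract}

\maketitle

\section{Light in a spacetime with torsion}

In the gauge theories of gravity \cite{RMP}, light is sensitive to the torsion $T_{abc}=-T_{bac}$ only if it is coupled nonminimally. Charge and flux stay conserved when the coupling enters through the constitutive tensor \cite{HO},
\begin{equation}\label{L}
L(T,F)=-\frac18\,\chi^{abcd}(T)\,F_{ab}F_{cd}\,.
\end{equation}
Preuss proposed a term of this kind that is quadratic in torsion. Its birefringence was computed in \cite{ROH} and compared with observations in \cite{obs}.

Itin and Hehl \cite{IH} listed 17 parity conserving Lagrangians of the type $F^2T^2$ and arranged them in three groups. They described the first two groups as free of birefringence and the third as generically birefringent; see also \cite{HIO}. Recently De Felice et al.\ \cite{DHOP} studied a constitutive tensor with one torsion and one nonmetricity term, and left the analysis of all admissible terms open.

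For a {\it single\/} constitutive tensor much is known. Birefringence has been computed to first order \cite{KM} and to second order \cite{Exirifard} in the deviation from the vacuum. The media with one \cite{LH,FB} and with two \cite{Dahl} light cones have been characterized. Here we ask which {\it functions\/} $\chi(T)$ have these properties, and which of them keep light inside the metric cone.

We assume that $\chi(T)$ is smooth near $T=0$, that it is covariant under proper orthochronous Lorentz transformations, and that $L(0,F)=L_0=-F_{ab}F^{ab}/4$ \cite{conv}. An odd number of indices cannot be contracted to a scalar. Hence the Taylor series in $T$ reads
\begin{equation}\label{taylor}
L=L_0+L_2+L_4+O(T^6)\,.
\end{equation}
The torsion consists of two vectors,
\begin{equation}
K_{1a}=v_a=T_{ab}{}^b\,,\quad K_{2a}=w_a=\tfrac12\epsilon_{abcd}T^{bcd}\,,
\end{equation}
and a tensor piece $t_{abc}$ with $t_{ab}{}^b=0$ and $t_{[abc]}=0$. A tilde denotes the dual with respect to the first pair of indices.

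We call $L$ {\it causal\/} if, for all $T$ in some ball around $T=0$, the Fresnel equation has no timelike wave covector as a solution. In other words, no wave front is faster than the metric allows. This requirement is familiar from other effective Lagrangians \cite{Adams}. It is an assumption: it refers to all weak backgrounds, whether or not they solve a given gravitational field equation, and a low frequency approximation to a consistent theory need not satisfy it \cite{DH}.

Our results are expressed by means of the family
\begin{eqnarray}\label{causal}
L_*&=&-\tfrac14 Z F_{ab}F^{ab}-\tfrac14\theta F_{ab}\widetilde F^{ab}\nonumber\\
&&-\tfrac12M_{ij}K_i^aK_j^bF_{ac}F_b{}^c+\tfrac12N_{AB}\Lambda_A\Lambda_B\,.
\end{eqnarray}
The dilaton $Z(T)$ and the axion $\theta(T)$ are scalars, with $Z(0)=1$ and $\theta(0)=0$. The matrices $M$ and $N$ are constant, real, and symmetric. The $\Lambda_A$ are the six expressions
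\begin{equation}\label{Lambda}
F^{ab}t_{abc}K_i^c\,,\;\; F^{ab}\tilde t_{abc}K_i^c\,,\;\; F^{ab}v_aw_b\,,\;\;\widetilde F^{ab}v_aw_b\,.
\end{equation}
We will prove the following.\medskip

\noindent(A) The terms $L_2$ form a space of dimension 26. The parity conserving subspace has dimension 14.\medskip

\noindent(B) The theory $L_0+L_2$ has a single light cone for all weak torsion fields if and only if it is of the form (\ref{causal}) with $N=0$ and $\det M=0$. If it is of this form with $\det M\ne0$, generic weak torsion produces two light cones. In {\it every\/} other case the Fresnel quartic is irreducible for generic torsion.\medskip

\noindent(C) If $L$ is causal, then $L_0+L_2$ is of the form (\ref{causal}) with $N=0$ and $M\ge0$ (positive semidefinite). Conversely, (\ref{causal}) is causal whenever $M\ge0$ and $N\ge0$.\medskip

\noindent(D) If $L$ is causal and $M=0$, then $L_0+L_2+L_4$ is of the form (\ref{causal}) with $N\ge0$.\medskip

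Thus (C) and (D) give necessary and sufficient conditions for the causality of all quadratic and of all homogeneous quartic couplings. We do not classify $L_4$ for $M\neq0$, nor the terms of higher order.

\section{Independent couplings quadratic in torsion}

We label the Lorentz representations by two spins \cite{PR}. The tensor piece consists of $\psi=(\frac32,\frac12)$ and its conjugate $\bar\psi$, and each $K_i$ is a $(\frac12,\frac12)$. The products of two torsion fields decompose according to
\begin{eqnarray}
{\rm Sym}^2\psi&=&(3,1)+(1,1)+(2,0)+(0,0)\,,\nonumber\\
\psi\otimes\bar\psi&=&(2,2)+(2,1)+(1,2)+(1,1)\,,\nonumber\\
\psi\otimes K_i&=&(2,1)+(2,0)+(1,1)+(1,0)\,,\nonumber\\
{\rm Sym}^2(v\oplus w)&=&3(1,1)+3(0,0)\nonumber\\&&+\,(1,0)+(0,1)\,,
\end{eqnarray}
together with the conjugates of the first and third lines. Thus $(0,0)$ occurs 5 times, $(1,1)$ occurs 10 times, and $(2,0)$ and $(0,2)$ occur 3 times each. The products of two $F$'s form $2(0,0)+(1,1)+(2,0)+(0,2)$. By Schur's lemma, there are $2\cdot5+10+3+3=26$ invariants.

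To display them, we define
\begin{equation}
\tau=t+i\tilde t\,,\quad\cF=F+i\widetilde F\,,\quad\phi_c=\tfrac12F^{ab}\tau_{abc}\,.
\end{equation}
We claim that the general Lagrangian is
\begin{eqnarray}\label{gen}
L_0+L_2&=&-\tfrac14ZF_{ab}F^{ab}-\tfrac14\theta F_{ab}\widetilde F^{ab}\nonumber\\
&&-\tfrac12S^{ab}F_{ac}F_b{}^c\nonumber\\
&&-\tfrac12\re\big(c_0\phi_a\phi^a+c_i\phi_a\cF^{ab}K_{ib}\big)\,,
\end{eqnarray}
with
\begin{eqnarray}\label{S}
S_{ab}&=&M_{ij}K_{ia}K_{jb}+\re\big(\tfrac14d_0\,\tau_{mna}\tau^{mn}{}_b\nonumber\\
&&-\,d_iK_i^m\tau_{m(ab)}+\tfrac12d_3\,\tau_{amn}\bar\tau_b{}^{mn}\big)\,.
\end{eqnarray}
Here $Z-1$ and $\theta$ are real combinations of the five scalars
\begin{equation}\label{scalars}
\re\tau_{abc}\tau^{abc}\,,\quad\im\tau_{abc}\tau^{abc}\,,\quad K_i\cdot K_j\,.
\end{equation}
The constants $c=(c_0,c_1,c_2)$ and $d=(d_0,d_1,d_2,d_3)$ are complex, except for the real $d_3$. This makes $10+3+6+7=26$ real parameters. It remains to show that they are independent.

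For this purpose we introduce the {\it diagonal torsion}
\begin{equation}\label{diag}
K_i^a=\kappa_i\d^a_0\,,\quad\tau_{ab0}=0\,,\quad\tau_{0\a\b}=z_\a\d_{\a\b}\,,
\end{equation}
with real $\kappa_i$ and complex $z_\a$. Self-duality fixes the other components of $\tau$. The conditions on $t$ are equivalent to $\tau_{ab}{}^b=0$, that is, to $z_1+z_2+z_3=0$.

We write $\bF_\a=\cF_{0\a}=E_\a+iB_\a$. Two self-dual 2-forms obey $X_{ab}Y^{ab}=-4\sum_\a X_{0\a}Y_{0\a}$. Therefore $\phi_0=0$ and $\phi_\a=-z_\a\bF_\a$. The tensor $S^a{}_b$ is diagonal, with the eigenvalues
\begin{eqnarray}\label{s}
s_0&=&M_{ij}\kappa_i\kappa_j+d_3\rho\,,\qquad\rho=\tfrac12\textstyle\sum_\a|z_\a|^2\,,\nonumber\\
s_\a&=&\re(d_0z_\a^2+d_i\kappa_iz_\a)+d_3(|z_\a|^2-\rho)\,.
\end{eqnarray}
Apart from the $\theta$-term, (\ref{gen}) becomes
\begin{equation}\label{Ldiag}
\frac12\sum_\a\Big[f_\a E_\a^2-h_\a B_\a^2+\re(\lambda_\a\bF_\a^2)\Big]\,,
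\end{equation}
where, for $\{\a,\b,\g\}=\{1,2,3\}$,
\begin{eqnarray}\label{fh}
f_\a&=&Z+s_0+s_\a\,,\qquad h_\a=Z+s_\b+s_\g\,,\nonumber\\
\lambda_\a&=&c_0z_\a^2+c_i\kappa_iz_\a\,.
\end{eqnarray}
Generic diagonal torsion has two properties:\medskip

\noindent(i) If $c\ne0$, the three $\lambda_\a$ are distinct. Indeed, $\lambda_1-\lambda_2$ is a nonzero polynomial already at $z_2=0$, and we may permute the axes.\medskip

\noindent(ii) If $d\ne0$, the four $s_a$ are distinct. For $s_1-s_2$ the argument is the same. An identity $s_0\equiv s_1$ would imply $s_0\equiv s_2$ by permutation, and thus $s_1\equiv s_2$.\medskip

Now let $L_2\equiv0$. The average of (\ref{Ldiag}) over the phase of $\bF$ yields $f_\a=h_\a$, so all $s_a$ are equal. Hence $d=0$, and then $M=0$. What remains of (\ref{Ldiag}) forces the $\lambda_\a$ to be equal, so $c=0$. Finally $Z\equiv1$ and $\theta\equiv0$. The scalars (\ref{scalars}) are independent, because $\tau_{abc}\tau^{abc}=4\sum z_\a^2$ and $K_i\cdot K_j=\kappa_i\kappa_j$. So all 26 parameters vanish.

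Parity is conserved if only terms with an even number of $\epsilon$-tensors occur. Then $c_0,c_1,d_0,d_1$ are real, $c_2,d_2$ are imaginary, and $M_{12}=0$. Moreover, $\theta$ contains only $\im\tau_{abc}\tau^{abc}$ and $v\cdot w$, and $Z$ only the other three scalars. This leaves 14 parameters and proves (A). In particular, the 17 Lagrangians of \cite{IH} obey at least three linear relations.

\section{Fresnel equation close to the vacuum}

For a wave covector $q$ and a polarization $e$ we have
\begin{equation}\label{form}
L(T,q\wedge e)=-\tfrac12\cM^{bd}e_be_d\,,\quad\cM^{bd}=\chi^{abcd}q_aq_c\,.
\end{equation}
This is a quadratic form on the three-dimensional space of $e$ modulo $q$. The axion drops out of it. The form is degenerate precisely when the Fresnel equation $P(q)=0$ holds. The quartic $P$ is defined by ${\rm adj}\,\cM=-P(q)\,q\otimes q$, and its coefficients are proportional to the Tamm-Rubilar tensor density \cite{book,Itin09}. For $q^2\ne0$ this means
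\begin{equation}\label{P}
q^2P(q)=\det\big(\cM^a{}_b\big|_{q^\perp}\big)\,.
\end{equation}
In vacuum, $P=(q^2)^2$. We need three tools.\medskip

\noindent(i) {\it Null fields.} Every real quadratic form in $F$ can be written as $H(\bF)+\frac12\re\Psi(\bF)$, with $H$ Hermitian and $\Psi$ complex quadratic. A null field, $\bF\cdot\bF=0$, of unit amplitude has the form $\bF={\bf e}+i\,{\bf n}\times{\bf e}$, with orthogonal unit vectors ${\bf n}$ and ${\bf e}$. Equivalently,
\begin{equation}\label{null}
\bF=\frac{e^{i\varphi}}{1+|\zeta|^2}\big(1-\zeta^2,\;i(1+\zeta^2),\;2\zeta\big)\,.
\end{equation}
Here $\zeta$ is a stereographic coordinate for the direction ${\bf n}$, and $\varphi$ is the angle of polarization.

If the form vanishes for all null fields, then $H$ and $\Psi$ do so separately. The monomials $\zeta^k\bar\zeta^l$ are independent, so $H=0$ and $\Psi\propto\bF\cdot\bF$. Such a form is therefore a dilaton plus an axion term.\medskip

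\noindent(ii) {\it Phase velocities} (compare \cite{KM}). Let $L=L_0+H+\frac12\re\Psi$, where $H$ and $\Psi$ have coefficients of small size $\d$. Put $q=(\omega,-{\bf n})$ and $e_0=0$. Near $\omega=1$, the longitudinal entry of the form $2L$ is close to one, and the mixed entries are $O(\d)$. We eliminate the longitudinal component. On transverse unit vectors ${\bf e}$ this leaves
\[
\omega^2-1+2H+\re\Psi+O(\d^2+\d|\omega-1|)\,.
\]
Its eigenvalues are its extrema with respect to $\varphi$. Hence the two roots near $\omega=1$ are, uniformly in ${\bf n}$,
\begin{equation}\label{speed}
\omega_\pm=1-H\pm\tfrac12|\Psi|+O(\d^2)\,,
\end{equation}
with $H$ and $\Psi$ evaluated on (\ref{null}).\medskip

\noindent(iii) {\it A criterion for irreducibility.} Let
\begin{equation}\label{family}
L=L_0+\eta\big(H+\tfrac12\re\Psi\big)+o(\eta)\,,\quad\Psi=\sum_\a\lambda_\a\bF_\a^2\,,
\end{equation}
with three distinct numbers $\lambda_\a$. Then $P$ is irreducible over the complex numbers for all small $\eta>0$.

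Suppose that $P$ factorizes along a sequence $\eta\to0$. We normalize the factors to be monic in $\omega$. Their roots are roots of $P$, so their coefficients are bounded and converge along a subsequence. The limits divide $(q^2)^2$, and $q^2$ is irreducible. Hence there are two quadratic factors $Q_1,Q_2$, both tending to $q^2$.

For each ${\bf n}$, one factor has the root $\omega_+$ and the other has $\omega_-$. Their remaining roots tend to $-1$. By (\ref{speed}), the two values $Q_i(1,-{\bf n})/\eta$ are $2H\mp|\Psi|+o(1)$, in some order. They are bounded polynomials of degree at most two on the sphere, and so they converge along a further subsequence. Taking their difference, we see that $|\Psi|^2$ is the square of a smooth complex function of ${\bf n}$.

On the other hand, $\Psi$ is a nonvanishing multiple of
\begin{equation}
(\lambda_1-\lambda_2)(1+\zeta^4)+2(2\lambda_3-\lambda_1-\lambda_2)\zeta^2\,.
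\end{equation}
For distinct $\lambda_\a$, this polynomial has a simple zero $\zeta_0$. There the Taylor series of $|\Psi|^2$ starts with a positive multiple of $|\zeta-\zeta_0|^2$, which is not the square of a linear form. This is a contradiction.

\section{One light cone, two light cones, or an irreducible quartic}

We apply these tools to the theory (\ref{gen}). The reducible quartics form an algebraic set. Therefore, if $P$ is irreducible for one value of $T$, it is irreducible for all $T$ outside a proper algebraic subset. There are three cases.\medskip

\noindent(i) $c\ne0$. We take a diagonal torsion with distinct $\lambda_\a$ and multiply it by $\sqrt\eta$. The dilaton, the axion, and the trace of $S$ shift all $\lambda_\a$ by the same amount. The tracefree part of $S$ contributes only to $H$. Thus (\ref{family}) applies, and $P$ is irreducible.\medskip

\noindent(ii) $c=0$, $d\ne0$. We take a diagonal torsion with distinct $s_a$ and again multiply it by $\sqrt\eta$. A rescaling $F_{ab}\to r_ar_bF_{ab}$ of the four axes does not affect reducibility. We choose $r_\a^2=h_\a/\sqrt{h_1h_2h_3}$ and $r_0^2=1/(r_3^2f_3)$. Then (\ref{Ldiag}) turns into
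\begin{equation}
\frac12\sum_\a\Big(\frac{f_\a h_\a}{f_3h_3}\,E_\a^2-B_\a^2\Big)\,.
\end{equation}
From (\ref{fh}) we obtain the identity
\begin{equation}\label{biaxial}
f_\a h_\a-f_\b h_\b=(s_0-s_\g)(s_\b-s_\a)\,.
\end{equation}
So the three permittivities are $1+\eta^2\d_\a+O(\eta^3)$, with distinct $\d_\a$. Spacetime behaves like a biaxial crystal. Since $2E_\a^2=|\bF_\a|^2+\re\bF_\a^2$, the criterion (\ref{family}) applies with $\eta^2$ in place of $\eta$. Again $P$ is irreducible.\medskip

\noindent(iii) $c=d=0$. Now $S_{ab}=M_{ij}K_{ia}K_{jb}$, and we keep the torsion arbitrary. On $q^\perp$ we have $\cM=G+q^2S_\perp$, where $S_\perp$ is the projection of $S$ and
\begin{equation}
G=Zq^2+S^{ab}q_aq_b\,.
\end{equation}
One eigenvalue of $S_\perp$ is zero. The other two have the sum $\tr S-S^{ab}q_aq_b/q^2$ and the product $\Gamma\det M/q^2$. Here $\Gamma(q)$ is the Gram determinant of the three vectors $q,v,w$. Then (\ref{P}) yields
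\begin{equation}\label{two}
P=G\,\big[(Z+\tr S)\,G+\Gamma\det M\big]\,.
\end{equation}
For weak torsion, both factors are Lorentzian quadratic forms. The form $\Gamma$ has rank at most two, and it vanishes identically only if $v\wedge w=0$. So the two cones coincide if and only if $\det M=0$ or $v\wedge w=0$.\medskip

This proves (B). An irreducible $P$ has two different phase velocities in almost every direction. Hence case (ii) shows that the second group of \cite{IH}, which consists of terms $S^{ab}F_{ac}F_b{}^c$, is in general free of birefringence only to first order in $S$. This agrees with the second order effect found for a constant $S$ in \cite{Exirifard}. An explicit instance is given in Sec.~VII.

\section{Causal couplings quadratic in torsion}

For timelike $q$, the field $q\wedge e$ is purely electric in the rest frame of $q$. In vacuum the form (\ref{form}) is thus positive definite. By continuity, $L$ is causal if and only if the form stays positive definite for all timelike $q$ and all $T$ in a ball.

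Consider first $L_*$ with $M,N\ge0$. The $N$-term is nonnegative. The tensor $M_{ij}K_i^aK_j^b$ is a sum of terms $u^au^b$. For a purely electric field, each of them contributes
\begin{equation}\label{suff}
\tfrac12\big[u_0^2\,{\bf E}^2-({\bf u}\cdot{\bf E})^2\big]\ge\tfrac12u_au^a\,{\bf E}^2\,.
\end{equation}
Hence $2L_*\ge(Z+M_{ij}K_i\cdot K_j)\,{\bf E}^2$. The bracket is a Lorentz scalar close to one, so $L_*$ is causal.

Conversely, let $L$ be causal. Every null field is a limit of fields $q\wedge e$ with timelike $q$. Therefore
\begin{equation}\label{pos}
L(T,F)\ge0\quad\text{for null $F$ and weak $T$.}
\end{equation}
The nonzero null fields form a single Lorentz orbit. It is enough to consider one of them, $F_\circ$, with the spinor $o_Ao_B$ in a spin frame $o,\iota$ \cite{PR}. Since $L_0(F_\circ)=0$, the first nonvanishing polynomial among the
\begin{equation}
p_n(T)=L_n(T,F_\circ)\,,\qquad n=2,4,\dots\,,
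\end{equation}
must be nonnegative for {\it all\/} $T$.

Let $\psi_{kl}$ be the contraction of the spinor $\psi_{ABCA'}$ of $t$ with $k$ factors $\iota$, with $l$ factors $\bar\iota$, and otherwise with $o$ and $\bar o$, divided by $k!\,l!$. The components $\bar\psi_{kl}$, $v_{kl}$, and $w_{kl}$ are defined in the same way. Their ranges and boost weights are
\begin{equation}\label{range}
\begin{array}{llll}
\psi_{kl}:&k\le3\,,&l\le1\,,&\text{weight }2-k-l\,,\\
\bar\psi_{kl}:&k\le1\,,&l\le3\,,&\text{weight }2-k-l\,,\\
v_{kl},w_{kl}:&k\le1\,,&l\le1\,,&\text{weight }1-k-l\,.
\end{array}
\end{equation}
Complex conjugation preserves the weight. Each of the two factors $F_\circ$ contains $oo$ or $\bar o\bar o$, so $p_n$ has weight 2. Moreover, $F_\circ$ is fixed by the null rotations $\iota\to\iota+\xi o$. Hence $p_n$ is annihilated by their generators, the two derivations
\begin{equation}\label{D}
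D\psi_{kl}=\psi_{k-1,l}\,,\qquad\bar D\psi_{kl}=\psi_{k,l-1}\,,
\end{equation}
which act likewise on $\bar\psi,v,w$. We call a polynomial with this property a {\it seminvariant}.

We use the symbolic method of classical invariant theory \cite{KR}. Split a seminvariant into parts that are homogeneous in each of $\psi,\bar\psi,v,w$. Write each part as a multilinear form that is symmetric in the slots of the same field. In the slot $r$, replace the component $kl$ by $\xi_r^k\bar\xi_r^l/(k!\,l!)$. The result is a polynomial in points $\xi_r$ of a plane. This {\it symbol\/} determines the part. It has the following properties:\medskip

\noindent$\bullet$ It obeys the degree bounds (\ref{range}) in each point. The degree of a monomial in the point $r$ is the top weight of that field (2 or 1) minus the weight of the component.\medskip

\noindent$\bullet$ By (\ref{D}), it is translation invariant. It depends only on the differences $\xi_{rs}=\xi_r-\xi_s$.\medskip

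\noindent$\bullet$ Consequently it is determined by its values at $\xi_r=0$, for any one $r$. Thus {\it a seminvariant that does not contain the top component of a field does not contain that field at all.}\medskip

We combine this with an elementary remark: a nonnegative polynomial that is affine in a set of real variables does not depend on them.

The monomials of $p_2$ have the weights $(2,0)$ or $(1,1)$. So $p_2\ge0$ is affine in $\psi_{00},\bar\psi_{00}$, and cannot contain them. Then it does not contain $t$. Only the weights $(1,1)$ remain, and $p_2$ is a nonnegative quadratic form in the real numbers $v_{00}$ and $w_{00}$.

The $M$-term of (\ref{causal}) produces exactly these forms. Indeed, for $F_\circ=q\wedge e$ with null $q$ and $e^2=-1$ it equals $\frac12M_{ij}(K_i\cdot q)(K_j\cdot q)$. After its subtraction, $L_2$ vanishes for all null fields. By Sec.~III(i), the rest is a dilaton and an axion term. This proves (C). We draw three conclusions.\medskip

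\noindent(i) In a causal theory, $L_2$ does not contribute to $\Psi$ on null fields. By (\ref{speed}), $\omega_+-\omega_-=O(T^4)$. This order is attained in (\ref{two}) for positive definite $M$.\medskip

\noindent(ii) For $v=w=0$, the Preuss term \cite{ROH} is proportional to $\im\phi_a\,\im\phi^a$. The torsion term in Eq.~(38) of \cite{DHOP} is proportional to $\re\phi_a\,\re\phi^a$. Both have $c_0\ne0$. For {\it either\/} sign of the coupling constant, they give superluminal fronts in suitable, arbitrarily weak torsion fields. More generally, any birefringence of the order $T^2$, such as that sought in \cite{obs}, requires a coupling that is not causal.\medskip

\noindent(iii) The proof extends to metric-affine geometry. The nonmetricity adds two vectors, one more pair $\psi,\bar\psi$, and a piece $(\frac32,\frac32)$ of top weight 3. The only new monomials of $p_2$ have the weights $(3,-1)$. So $p_2$ is affine in all components of weight $\ge2$, and every field other than the four vectors drops out. Statement (C) holds with a $4\times4$ matrix $M\ge0$.

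\section{Causal couplings quartic in torsion}

We first list the quadratic seminvariants of weight 1. For two vector slots, the symbol is linear in $\xi_{12}$. For a tensor and a vector slot it is quadratic, and (\ref{range}) allows only $|\xi_{12}|^2$.

For two tensor slots the symbol would be cubic in $\xi_{12}$, but {\it no such cubic exists}. For equal fields it would have to be even in $\xi_{12}$. For the pair $\psi,\bar\psi$ its degree is at most one in each of $\xi_{12}$ and $\bar\xi_{12}$.

A basis is therefore given by
\begin{eqnarray}\label{b}
b_1&=&\psi_{00}v_{11}-\psi_{10}v_{01}-\psi_{01}v_{10}+\psi_{11}v_{00}\,,\nonumber\\
b_2&=&\psi_{00}w_{11}-\psi_{10}w_{01}-\psi_{01}w_{10}+\psi_{11}w_{00}\,,\nonumber\\
b_3&=&v_{00}w_{01}-v_{01}w_{00}\,,
\end{eqnarray}
and their conjugates. The six Lagrangians (\ref{Lambda}) are independent, and the orbit of $F_\circ$ spans all 2-forms. So the $\Lambda_A(T,F_\circ)$ form a real basis of the same space.

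Now let $L$ be causal with $M=0$, so that $p_4\ge0$. We will show that $p_4$ is a quadratic form in the $b$'s and their conjugates. Four weights between $-2$ and $2$ can add up to 2 in seven ways:
\begin{eqnarray}
&&(2,2,-1,-1)\,,\;(2,1,0,-1)\,,\;(1,1,0,0)\,,\label{allowed}\\
&&(2,2,0,-2)\,,\;(2,1,1,-2)\,,\label{ex1}\\
&&(2,0,0,0)\,,\;(1,1,1,-1)\,.\label{ex2}
\end{eqnarray}
The polynomial $p_4$ is affine in the components of weight $-2$. This excludes (\ref{ex1}). If we then set the components of weight $-1$ to zero, $p_4$ becomes affine in those of weight 2, and vice versa. This excludes (\ref{ex2}). Only the patterns (\ref{allowed}) occur. We go through the parts of $p_4$ by the number of their tensor slots.\medskip

\noindent(i) {\it Four tensor slots.} The symbol has the total degree 6 and at most the degree 3 in each point. Let $R(\xi_1,\xi_2,\xi_3)$ be the coefficient of a cubic monomial in the fourth point. It is a translation invariant cubic. It has no trilinear term, since $(1,1,1,-1)$ is excluded. Hence
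\begin{equation}
\frac{\partial^2R}{\partial\xi_1^\mu\,\partial\xi_2^\nu}=m_{\mu\nu\rho}\,\xi_{12}^\rho\,,
\end{equation}
where $\mu,\nu,\rho$ label coordinates in the plane. One more derivative with respect to the first or the second point gives $+m$ or $-m$, respectively. In particular, $m$ is totally symmetric.

If the slots 1 and 2 carry the same field, their exchange gives $m=-m$. If they carry $\psi$ and $\bar\psi$, we use the coordinates $\xi,\bar\xi$. Every component of $m$ has two equal indices, and by (\ref{range}) one of the two points does not admit that second derivative. In both cases $m=0$.

The same holds for the other pairs of points. By translation invariance, all second derivatives of $R$ vanish, and $R=0$. Any slot may be taken as the fourth, so the weight $-1$ does not occur. By (\ref{allowed}), the weight 2 does not occur either. A seminvariant without top components is zero, so this part vanishes.\medskip

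\noindent(ii) {\it Three tensor slots.} By (i), $p_4$ attains its minimum, zero, at $v=w=0$. So the part linear in $v,w$ vanishes.\medskip

\noindent(iii) {\it Two tensor slots}, numbered 1 and 2. The symbol is quartic. The coefficient of $|\xi_4|^2$ is a quadratic form in $\xi_{13}$ and $\xi_{23}$. A mixed term would produce the pattern $(1,1,1,-1)$. So the coefficient is $Q(\xi_{13})+Q'(\xi_{23})$.

The bound on $\xi_3$ requires $Q+Q'\propto|\xi|^2$. For equal fields, $Q=Q'$. For the pair $\psi,\bar\psi$, the form $Q$ lacks $\bar\xi^2$ and $Q'$ lacks $\xi^2$. In both cases $Q=a|\xi|^2$ and $Q'=a'|\xi|^2$. We subtract
\begin{equation}\label{prod}
a\,|\xi_{13}|^2|\xi_{24}|^2+a'\,|\xi_{23}|^2|\xi_{14}|^2\,,
\end{equation}
which represents products of two $b$'s. It obeys (\ref{range}) and (\ref{allowed}), and it is symmetric in 1 and 2 if the fields are equal. We show that the remainder $W$ vanishes.

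By construction, $W$ is affine in $\xi_4$. The preceding argument, with 3 and 4 exchanged, then shows that the coefficient of $|\xi_3|^2$ in $W$ is $\g(|\xi_{14}|^2-|\xi_{24}|^2)$, with a constant $\g$. Put $y=\xi_{12}$ and $\xi_0=(\xi_1+\xi_2)/2$. In Cartesian coordinates,
\begin{equation}\label{grad}
\frac{\partial W}{\partial\xi_4^\mu}=-2\g\,y_\mu|\xi_{30}|^2+R_{\mu\nu}(y)\,\xi_{30}^\nu+C_\mu(y)\,,
\end{equation}
with quadratic $R_{\mu\nu}$ and cubic $C_\mu$. The term linear in $\xi_3$ has the coefficient $4\g\,y_\mu\xi_{0\nu}+R_{\mu\nu}(y)$. It must vanish at $\xi_2=0$ and at $\xi_1=0$, because $(2,0,0,0)$ is excluded. Thus
\begin{equation}
R_{\mu\nu}(y)\pm2\g\,y_\mu y_\nu=0
\end{equation}
for both signs, so $\g=0$ and $R_{\mu\nu}=0$. Also $C_\mu=0$, since two tensor slots admit no cubic.

Now $W$ is independent of $\xi_4$ and affine in $\xi_3$. Its gradient with respect to $\xi_3$ is again a cubic in $y$, hence zero. A remaining quartic in $y$ would contain the weight $-2$. So $W=0$.\medskip

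\noindent(iv) {\it One tensor slot}, numbered 1. At $\xi_1=0$ only the pattern $(2,1,0,-1)$ is possible. Hence the symbol is
\begin{equation}
\sum_{r\ne s}|\xi_{r1}|^2\,\ell_{rs}(\xi_{s1})\,,\qquad r,s\in\{2,3,4\}\,,
\end{equation}
with linear forms $\ell_{rs}$ on the plane. It contains the term $-|\xi_r|^2\sum_s\ell_{rs}(\xi_1)$, which has the excluded pattern $(1,1,1,-1)$. Thus $\ell_{rs}=-\ell_{rs'}$ for $\{r,s,s'\}=\{2,3,4\}$. The symbol is then a sum of three terms $|\xi_{r1}|^2\ell_{rs}(\xi_{ss'})$. They represent products of two $b$'s.\medskip

\noindent(v) {\it No tensor slot.} Only the pattern $(1,1,0,0)$ occurs. For $v_{00}\ne0$, a null rotation leads to $v_{01}=0$ and $w_{01}=b_3/v_{00}$. So this part of $p_4$ equals
\begin{equation}
C_0(b_3)+\frac{w_{00}}{v_{00}}\,C_1(b_3)+\frac{w_{00}^2}{v_{00}^2}\,C_2(b_3)\,,
\end{equation}
where the $C$'s are quadratic forms in $b_3,\bar b_3$. Being a polynomial, it stays bounded for $v_{00}\to0$ with $w_{00}=1$, $w_{01}=0$, and any fixed $v_{01}=-b_3$. Hence $C_1=C_2=0$.\medskip

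Altogether, $p_4=\frac12N_{AB}\Lambda_A\Lambda_B$ at $F=F_\circ$, and $N$ can be taken real. If $b_3\ne0$, the vectors $v$ and $w$ are independent. Then $b_1$ and $b_2$ are independent linear functions of $\psi$. So the values of the $\Lambda_A$ are dense in ${\mathbb R}^6$, and $p_4\ge0$ implies $N\ge0$. By Sec.~III(i), the rest of $L_4$ is a dilaton and an axion term. This proves (D).

Terms of the type $FT^2$ were discarded in \cite{IH}, since they act as a source in the Maxwell equations. We see that their squares generate all causal quartic couplings, up to dilaton and axion terms.

Finally, let $L$ be any causal Lagrangian. If we set $v=w=0$ in it, we obtain another causal Lagrangian, with $M=0$. All $\Lambda_A$ vanish at $v=w=0$. By (D), purely tensorial torsion thus leaves the light cone unchanged up to terms $O(t^6)$.

This order is attained. Take $u_a=t_{abc}t^{bmn}t^c{}_{mn}$ and add $-\frac12u^au^bF_{ac}F_b{}^c$ to $L_0$. By (\ref{suff}), the theory is causal. For the torsion (\ref{diag}) with real $z_\a$, we find $u_\a=0$ and $u_0=-3z_1z_2z_3$. The speed of light is then $(1+u_0^2)^{-1/2}$.

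\section{Example: Homogeneous torsion in a Bianchi I cosmos}

Let $\kappa_i$ and $z_\a$ depend on time. Then (\ref{diag}) is the general homogeneous torsion that is invariant under rotations by $\pi$ about the three axes of a Bianchi~I cosmos. The Friedmann torsion of \cite{ROH,IH} is the case $z_\a=0$. We consider light that travels along the first axis.

For $c\ne0$, Eq.~(\ref{speed}) with $\bF=(0,1,i)$ gives
\begin{equation}
\omega_+-\omega_-=|z_2-z_3|\,|c_i\kappa_i-c_0z_1|+O(T^4)\,.
\end{equation}

For $c=0$, the two squared velocities are $h_3/f_2$ and $h_2/f_3$. According to (\ref{biaxial}), their exact difference is
\begin{equation}\label{split}
\frac{h_3}{f_2}-\frac{h_2}{f_3}=\frac{(s_0-s_1)(s_2-s_3)}{f_2f_3}\,.
\end{equation}
For instance, take $Z=1$ and $S_{ab}=\g\,T_{amn}T_b{}^{mn}$. This is the term ${}^{(5)}L$ from the second group of \cite{IH}. Let $T_{011}=-T_{022}=x$ be the only independent components, and put $\sigma=\g x^2$. Then $s_a=\sigma(2,1,1,0)$, and the squared velocities are
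\begin{equation}
\frac{1+2\sigma}{1+3\sigma}\qquad\text{and}\qquad\frac{1+\sigma}{1+2\sigma}\,.
\end{equation}
They differ by $\sigma^2/[(1+2\sigma)(1+3\sigma)]$.

For a causal quadratic coupling we use (\ref{two}). Homogeneity and the symmetry make $v$ and $w$ parallel, so $\Gamma=0$. There is a single cone, and in every direction
\begin{equation}
\omega^2=\frac{Z}{Z+M_{ij}\kappa_i\kappa_j}\le1\,.
\end{equation}
Thus, with a causal quadratic coupling, the local speed of light in such a cosmos is isotropic and independent of the polarization, even though the torsion is anisotropic.

\begin{thebibliography}{99}
\bibitem{conv} We use an orthonormal frame with $g_{ab}={\rm diag}(1,-1,-1,-1)$. The indices $\a,\b,\g=1,2,3$ are summed only where this is shown. Repeated labels $i,j=1,2$ and $A,B=1,\dots,6$ are summed. The torsion is made dimensionless by means of a coupling length.
\end{thebibliography}

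\end{document}
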